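\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thA}{Theorem 3.1}
\newtheorem*{thB}{Theorem 4.6}
\newtheorem*{thC}{Theorem 5.3}
\newtheorem*{thD}{Theorem 6.2}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\e}{exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Schur's exponent conjecture for $p$-groups of fixed coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
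Schur's exponent conjecture asserts that the exponent of the Schur multiplier $\M(G)$ of a finite group $G$ divides $\e(G)$. It is false in general, even for groups of odd order. We prove that for every odd prime $p$ and every $r$, it holds for all but finitely many $p$-groups of coclass $r$. For $p=2$ we obtain the same statement with $2\e(G)$ in place of $\e(G)$. For the nonabelian exterior square and odd $p$, we show that the corresponding bound is $p\e(G)$, and that the factor $p$ cannot be removed. We also prove that $\e(\M(G))$ divides $p\e(G)$ for all but finitely many $p$-groups of given rank, width and obliquity, when $p$ is odd.
\end{abstract}

\begin{keyword}
Schur multiplier \sep exponent \sep coclass \sep powerful $p$-groups \sep $p$-adic space groups \sep exterior square.
\MSC[2020] 20D15 \sep 20E18 \sep 20J05 \sep 20J06
\end{keyword}

\end{frontmatter}

\section{Introduction}

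For a finite group $G$, write $\M(G)=H_2(G,\mathbb{Z})$ for its Schur multiplier. The statement
\begin{equation}\label{E1}
\tag{1} \e(\M(G))\mid \e(G)
\end{equation}
is known as Schur's exponent conjecture. By transfer, it is a question about $p$-groups. It holds for powerful $p$-groups by a theorem of Lubotzky and Mann \cite{LM}. Antony, Patali and Thomas \cite{APT} proved it for groups of odd order and class $5$, and for several families defined by power-commutator conditions. Xing and Zheng \cite{XZ} have recently proved it for odd $p$ and class at most $2p-2$. In the other direction, Bayes, Kautsky and Wamsley \cite{BKW} found a counterexample of exponent $4$. Vaughan-Lee found counterexamples of exponents $5$ and $9$ \cite{VL1}, and infinitely many among the $4$-generator $2$-groups of class $4$ \cite{VL2}. The weaker statement
\begin{equation}\label{E2}
\tag{2} \e(\M(G))\mid p\e(G)
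\end{equation}
has been proposed as a substitute for $p$-groups (see \cite{AT}).

A group of order $p^n$ and class $c$ has \emph{coclass} $n-c$. For each $r\geq 1$, the $p$-groups of coclass $r$ have unbounded class and unbounded exponent. Moravec \cite{Mor11} proved \eqref{E1} for coclass $1$ (see also \cite{VL3}). For general $r$, Fern\'andez-Alcober and Jezernik \cite{FJ} proved that $\e(\M(G))/\e(G)$ is bounded in terms of $p$ and $r$. Every counterexample has some coclass, so Moravec's theorem cannot extend to all $r$ without exceptions. We show that, for odd $p$, each coclass contains only finitely many exceptions. Our results are listed below in the order of the sections in which they are proved.

In \cite[Theorem 4.10]{APT}, the problem for regular $p$-groups is reduced to groups of exponent $p$. Section 3 gives a reduction of this kind for arbitrary $p$-groups, in terms of the rank. We combine it with a compactness argument to pass from finite groups to infinite pro-$p$ groups.

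\begin{thA}
Let $G$ be a finite $p$-group of rank at most $\rho$, and let $m$ be a power of $p$ with $p^2\rho\leq m\leq \e(G)$. Then the kernel of $G\wedge G\to (G/G^m)\wedge (G/G^m)$ has exponent dividing $\e(G)/m$.
\end{thA}

Section 4 contains the main theorem. It replaces the constant of \cite{FJ} by $1$ for all large groups of odd order.

\begin{thB}
Let $p$ be a prime and $r$ a positive integer.
\begin{itemize}
\item[$(i)$] If $p$ is odd, then $\e(\M(G))\mid \e(G)$ for all but finitely many finite $p$-groups $G$ of coclass $r$.
\item[$(ii)$] If $p=2$, then $\e(\M(G))\mid 2\e(G)$ for all but finitely many finite $2$-groups $G$ of coclass $r$.
\end{itemize}
\end{thB}

Here and below, groups are counted up to isomorphism. The Bogomolov multiplier, in its homological form, is a quotient of $\M(G)$. So part $(i)$ also proves Moravec's conjecture on its exponent \cite{Mor19} for the same groups. The idea of studying multipliers in a fixed coclass through the infinite pro-$p$ groups of that coclass goes back to Eick \cite{Eick}. The new ingredient is Lemma \ref{L:key}, on alternating forms on uniserial lattices. Roughly speaking, an element of $\M(G)$ of order greater than $\e(G)$ would produce an alternating form whose determinant has odd valuation.

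In \cite{APT}, \eqref{E1} is usually deduced from the stronger statement $\e(G\wedge G)\mid \e(G)$. In Section 5 we show that this stronger statement fails infinitely often in a fixed coclass, and we find the bound that replaces it.

\begin{thC}
Let $p$ be an odd prime and $r$ a positive integer. Then $\e(G\wedge G)\mid p\e(G)$ for all but finitely many finite $p$-groups $G$ of coclass $r$. If $r\geq 3$, then $\e(G\wedge G)=p\e(G)$ for infinitely many of them.
\end{thC}

Section 6 treats the classification of $p$-groups by rank, width and obliquity (see \cite{KLP} and \cite[Chapter 12]{LGM}), for which we prove \eqref{E2}.

\begin{thD}
Let $p$ be an odd prime. Among the finite $p$-groups whose rank, width and obliquity are at most a given bound, all but finitely many satisfy $\e(\M(G))\mid p\e(G)$.
\end{thD}

These results do not determine the best bound for arbitrary finite $p$-groups. The proofs give no explicit bound on the orders of the exceptional groups. We also do not know whether the factor $2$ in Theorem \ref{T:main}$(ii)$ or the factor $p$ in Theorem \ref{T:obl} is needed.

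\section{Preparatory Results}

We write $[g,h]=ghg^{-1}h^{-1}$, and $G^m$ denotes the subgroup generated by all $m$th powers. The letter $m$ always denotes a power of $p$. The \emph{rank} of a finite $p$-group or a pro-$p$ group is the least $\rho$ such that all its subgroups can be generated by $\rho$ elements. For pro-$p$ groups, subgroups are closed and cohomology is continuous. We put $\Omega=\Qp/\Zp$, with trivial action.

If $G=F/R$ is a free presentation of a finite $p$-group, then
\[
G\wedge G\cong F'/[R,F],\qquad \M(G)\cong (R\cap F')/[R,F]
\]
(see \cite{BJR}). There is a natural isomorphism $H^2(G,\Omega)\cong \Hom(\M(G),\Omega)$. For every central extension $H$ of $G$, taking commutators of lifts gives an epimorphism $G\wedge G\to H'$. If $H$ is the extension with class $\alpha\in H^2(G,\Omega)$, then this map restricts to $\alpha$ on $\M(G)$, up to sign.

The following facts on powerful groups are due to Lubotzky and Mann \cite{LM}; see \cite[Proposition 2.12 and Theorem 2.7]{DDMS}.

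\begin{prop}\label{P:pow}
\begin{itemize}
\item[(i)] Let $G$ be a finite $p$-group of rank at most $\rho$. There is a normal subgroup $W$ of $G$, containing $G^m$ whenever $m\geq p\rho$, such that every normal subgroup $N$ of $G$ with $N\leq W$ is powerful and satisfies $[N,W]\leq N^p$.
\item[(ii)] Let $N$ be a powerful $p$-group generated by a set $X$. Put $N_0=N$ and $N_{i+1}=N_i^p$. Then $N_i$ is generated by the elements $x^{p^i}$ with $x\in X$.
\end{itemize}
\end{prop}

In $(i)$, $W$ is the intersection of the kernels of all homomorphisms from $G$ to the unitriangular group of degree $\rho$ over $\mathbb{F}_p$ if $p$ is odd. If $p=2$, it is generated by the squares of the elements of this intersection. The condition on $m$ comes from the fact that the unitriangular group is annihilated by every power of $p$ that is at least $\rho$.

A finite $p$-group $P$ acts \emph{uniserially} on $T\cong \Zp^d$, $d\geq1$, if the subgroups $T_0=T$ and $T_{i+1}=[T_i,P]$ satisfy $|T_i:T_{i+1}|=p$ for all $i$. We need two consequences of the coclass theorems of Leedham-Green \cite{LG} and Shalev \cite{Sh}; see \cite[Chapters 6 and 7]{LGM}.

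\begin{theorem}\label{T:coclass}
\begin{itemize}
\item[(i)] The rank of a finite $p$-group of coclass $r$ is bounded in terms of $p$ and $r$.
\item[(ii)] An infinite pro-$p$ group $S$ of finite coclass has a finite normal subgroup $N$ such that $S/N$ is an extension of a group $T\cong \Zp^d$ by a finite $p$-group acting uniserially on $T$.
\end{itemize}
\end{theorem}

By a \emph{$P$-lattice} in a finite dimensional $\Qp P$-module $V$ we mean a finitely generated $\Zp P$-submodule that spans $V$. The next lemma is well known.

\begin{lemma}\label{L:chain}
Let $P$ act uniserially on $T$, and put $V=T\otimes \Qp$. Then $V$ is irreducible, its $P$-lattices are totally ordered by inclusion, and $|X:[X,P]|=p$ for each $P$-lattice $X$.
\end{lemma}

\begin{proof}
Let $U$ be a nonzero submodule of $T$. Since $P$ is a $p$-group, the $T_i$ form a base of neighbourhoods of $0$. Choose $i$ with $U\subseteq T_i$ and $U\not\subseteq T_{i+1}$. Then $T_i=U+T_{i+1}$. Taking commutators with $P$ repeatedly gives $T_i=U+T_j$ for all $j>i$, so $U=T_i$. All three assertions follow, since any two lattices can be moved into $T$ by multiplying by a power of $p$.
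\end{proof}

The following is Roquette's reduction \cite{Roq}. We give the proof because we need the summands to be orthogonal; a similar refinement is due to Ford \cite{Ford}.

\begin{lemma}\label{L:blocks}
Let $P$ be a finite $p$-group, $V$ an irreducible $\Qp P$-module, and $b$ a $P$-invariant alternating form on $V$. There are a subgroup $P_0\leq P$ and an irreducible $\Qp P_0$-submodule $V_0$ with the following properties.
\begin{itemize}
\item[(i)] $V=\bigoplus_{x\in P/P_0}xV_0$, and the summands are mutually orthogonal.
\item[(ii)] The image of $P_0$ in $\mathrm{GL}(V_0)$ is cyclic, or $p=2$ and it has a cyclic subgroup of index $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and we may assume that $P$ acts faithfully. If every abelian normal subgroup of $P$ is cyclic, then $P$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Satz III.7.6]{Hup}, and we take $P_0=P$.

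Otherwise $P$ has a normal subgroup $E\cong C_p\times C_p$. The centre of $P$ is cyclic. Hence $Z=E\cap Z(P)$ has order $p$, and $P$ permutes transitively the $p$ other subgroups $B$ of order $p$ in $E$, with common stabilizer $P_1=C_P(E)$. The fixed space $V^Z$ is zero, so $V=\bigoplus_B V^B$. If $B'\neq B$, then $B$ has no nonzero fixed vector in $V^{B'}$. Thus $V^{B'}=[V^{B'},B]$ is orthogonal to $V^B$. As $V$ is induced from $V^B$, the latter is an irreducible $\Qp P_1$-module, and the induction hypothesis applies to it.
\end{proof}

We call the subspaces $xV_0$ \emph{blocks}. Finally we record what we need from Lazard's theory \cite{Laz}; see also \cite{SW}.

\begin{prop}\label{P:Laz}
Let $S$ be a pro-$p$ group of finite rank. Then the image of $H^2(S,\Qp)$ has finite index in $H^2(S,\Omega)$. If the Lie algebra of $S$ is semisimple, then $H^2(S,\Omega)$ is finite.
\end{prop}

\begin{proof}
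The cokernel of $H^2(S,\Qp)\to H^2(S,\Omega)$ is a torsion submodule of the finitely generated $\Zp$-module $H^3(S,\Zp)$. By Lazard's comparison theorem, $H^2(S,\Qp)$ embeds in the second cohomology group of the Lie algebra of $S$. In the semisimple case this group is zero by Whitehead's lemma.
\end{proof}

\section{Reduction to infinite pro-$p$ groups}

For odd $p$, \cite[Theorem 4.5]{APT} states that $\e(N\wedge G)\mid \e(N)$ when $N$ is a powerful normal subgroup of $G$. The next proof applies the same idea to $N=G^m$. It also covers $p=2$, because $N$ is generated by $p$th powers of elements of $W$.

\begin{theorem}\label{T:red}
Let $G$ be a finite $p$-group of rank at most $\rho$, and let $m$ be a power of $p$ with $p^2\rho\leq m\leq \e(G)$. Then the kernel of $G\wedge G\to (G/G^m)\wedge (G/G^m)$ has exponent dividing $\e(G)/m$.
\end{theorem}

\begin{proof}
Let $W$ be as in Proposition \ref{P:pow}. Put $N_0=G^m$ and $N_{i+1}=N_i^p$. Then $N_0\leq W^p$, the group $N_0$ is powerful, and $[N_i,W]\leq N_{i+1}$ for all $i$. Write $\e(G)/m=p^j$. Since $N_0$ is generated by elements of order dividing $p^j$, we have $N_j=1$.

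Let $G=F/R$ be a free presentation and $H=F/[R,F]$. Let $K_i$ be the preimage of $N_i$ in $H$. The kernel in the statement is $[K_0,H]$, and $[K_j,H]=1$. So it suffices to show that $[K_i,H]/[K_{i+1},H]$ has exponent dividing $p$.

We work modulo $[K_{i+1},H]$, so that $K_{i+1}$ is central. Let $x\in K_i$, and let $w$ lie in the preimage of $W$. Both $[x,w]$ and $x^p$ are central, and therefore
\[
[x,w^p]=[x,w]^p=[x^p,w]=1.
\]
The elements $w^p$ and the central subgroup $R/[R,F]$ generate a subgroup containing $K_i$. Hence $K_i$ is abelian. It follows that $[x,h]^p=[x^p,h]=1$ for all $h\in H$, and so the abelian group $[K_i,H]$ has exponent dividing $p$.
\end{proof}

\begin{definition}\label{D:limit}
\begin{itemize}
\item[$(i)$] Let $\mathcal{C}$ be a class of finite $p$-groups. An infinite pro-$p$ group $S$ is a \emph{limit} of $\mathcal{C}$ if, for every $k$, there is $G\in\mathcal{C}$ with $G/\gamma_k(G)\cong S/\gamma_k(S)$.
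\item[$(ii)$] Let $c$ be a power of $p$. A pro-$p$ group $S$ of finite rank has \emph{property $\mathcal{E}(c)$} if, for all sufficiently large $m$, the image of the inflation map $H^2(S/S^m,\Omega)\to H^2(S,\Omega)$ is annihilated by $cm$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:limit}
Let $\mathcal{C}$ be a class of finite $p$-groups on which the rank and the index $|G:G'|$ are bounded, and let $c$ be a power of $p$.
\begin{itemize}
\item[(i)] If every limit of $\mathcal{C}$ has property $\mathcal{E}(c)$, then $\e(\M(G))\mid c\e(G)$ for all but finitely many $G\in\mathcal{C}$.
\item[(ii)] Suppose that, for every limit $S$ of $\mathcal{C}$, the exponent of $(S/S^m)\wedge(S/S^m)$ divides $cm$ for all sufficiently large $m$. Then $\e(G\wedge G)\mid c\e(G)$ for all but finitely many $G\in\mathcal{C}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho$ bound the rank, and suppose that there are infinitely many exceptions. For each $k$, there are only finitely many possibilities for $G/\gamma_k(G)$. So we can successively choose groups $Q_k$, with $Q_{k+1}/\gamma_k(Q_{k+1})\cong Q_k$, such that $G/\gamma_k(G)\cong Q_k$ for infinitely many exceptions $G$. Let $S$ be their inverse limit. Then $S/\gamma_k(S)\cong Q_k$, and $S$ has rank at most $\rho$. If $|Q_k|=|Q_{k+1}|$, then every $G$ with $G/\gamma_{k+1}(G)\cong Q_{k+1}$ has $\gamma_k(G)=1$, and there is only one such group. Hence $S$ is infinite, and it is a limit of $\mathcal{C}$. Being infinite of finite rank, $S$ has an element of infinite order, and each $S^m$ is open.

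Fix $m\geq p^2\rho$ for which the hypothesis on $S$ holds. Choose $k$ such that $\gamma_{k-1}(S)\leq S^m$ and $\e(Q_k)\geq m$. In case $(i)$, we require also that $cm$ annihilates the image of $H^2(S/S^m,\Omega)$ in $H^2(Q_k,\Omega)$. This is possible because $H^2(S/S^m,\Omega)$ is finite and $H^2(S,\Omega)$ is the direct limit of the groups $H^2(Q_k,\Omega)$.

Let $G$ be an exception with $G/\gamma_k(G)\cong Q_k$. Then $m\leq \e(G)$ and $\gamma_{k-1}(G)\leq G^m\gamma_k(G)$. Since $G$ is nilpotent, $\gamma_{k-1}(G)\leq G^m$, and hence $G/G^m\cong S/S^m$. In case $(i)$, the inflation from $G/G^m$ to $G$ factors through $Q_k$. By duality, the image of $\M(G)$ in $\M(G/G^m)$ has exponent dividing $cm$. In case $(ii)$, the same is true of the image of $G\wedge G$ in $(G/G^m)\wedge(G/G^m)$. In both cases Theorem \ref{T:red} shows that $G$ is not an exception, which is a contradiction.
\end{proof}

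\section{Groups of fixed coclass}

We begin with notation that is used for the rest of the paper. Let $S$ be a pro-$p$ group with an open normal subgroup $A\cong\Zp^d$, and assume that $V=A\otimes\Qp$ is an irreducible $S$-module. We regard $A$ as a lattice in $V$. Put $n=|S:A|$, and let $P$ be the image of $S$ in $\mathrm{GL}(V)$.

Since $H^2(S/A,V)=0$, the inclusion $A\to V$ extends to a continuous map $\sigma:S\to V$ with $\sigma(st)=\sigma(s)+s\sigma(t)$. Thus $S$ acts on $V$ by the affine maps $s*v=\sigma(s)+sv$. Moving the origin to a point $\mu\in V$ replaces $\sigma(s)$ by $\sigma(s)+s\mu-\mu$. Define
\[
\ell(s)=\frac1n\,\sigma(s^n)=\frac1n\sum_{i=0}^{n-1}s^i\sigma(s),\qquad \Lambda=\sum_{s\in S}\Zp\,\ell(s).
\]
These do not depend on the origin. We have $\ell(tst^{-1})=t\ell(s)$ and $A\subseteq\Lambda\subseteq n^{-1}A$, so $\Lambda$ is a $P$-lattice. For $m\geq n$ we have $s^m=m\ell(s)$ in $A$, and hence
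\[
S^m=m\Lambda .
\]

Restriction to $A$, followed by the commutator pairing, identifies $H^2(S,\Qp)$ with the space of $P$-invariant alternating forms on $V$. For any choice of origin, the class $[b]$ that corresponds to a form $b$ is represented by the cocycle
\[
c_b(s,t)=\tfrac12\, b\big(\sigma(s),s\sigma(t)\big).
\]
We denote the image of $[b]$ in $H^2(S,\Omega)$ by $\overline{[b]}$. The corresponding central extension $\widetilde S_b$ is the set $S\times\Omega$ with the product
\[
(s,y)(t,y')=\big(st,\;y+y'+c_b(s,t)\big).
\]
If $b\neq0$, then $b$ is nondegenerate because $V$ is irreducible. In that case each $P$-lattice $X$ has a dual $P$-lattice $X^\perp=\{v\in V: b(v,X)\subseteq\Zp\}$.

\begin{definition}\label{D:adm}
A $P$-invariant alternating form $b$ on $V$ is \emph{admissible} if the origin can be chosen so that $b(\sigma(s),\Lambda)\subseteq\Zp$ for all $s\in S$.
\end{definition}

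The next two lemmas show that the admissible forms control the multipliers of the groups $S/S^m$.

\begin{lemma}\label{L:descent}
Let $m\geq pn$, and suppose that $\alpha\in H^2(S/S^m,\Omega)$ inflates to $\overline{[b/m]}$. For any choice of origin, the following hold.
\begin{itemize}
\item[(i)] The central extension with class $\alpha$ is $\widetilde S_{b/m}/D$, where $D$ is the graph of a continuous homomorphism $f:m\Lambda\to\Omega$ such that
\begin{equation}\label{eq:f}
f(sv)-f(v)=m^{-1}b(\sigma(s),sv)+\Zp\qquad (s\in S,\ v\in m\Lambda).
\end{equation}
\item[(ii)] If $b\neq0$, there is $\mu\in V$ such that $f(v)=m^{-1}b(\mu,v)+\Zp$ for all $v\in m\Lambda$, and $\sigma(s)+s\mu-\mu\in\Lambda^\perp$ for all $s\in S$.
\end{itemize}
In particular, $b$ is admissible.
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] The extension $\widetilde S_{b/m}$ is the pullback of the extension with class $\alpha$. The kernel $D$ of the projection to the latter is a compact normal subgroup that maps isomorphically onto $S^m=m\Lambda$. So it is the graph of a continuous function $f$. For $v\in A$ we have
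\[
(s,0)(v,y)(s,0)^{-1}=\big(sv,\;y+m^{-1}b(\sigma(s),sv)\big),
\]
where $sv$ is the element $svs^{-1}$ of $A$. This gives \eqref{eq:f}. Taking $s\in A$ in \eqref{eq:f}, we see that $m^{-1}b(A,m\Lambda)\subseteq\Zp$. Since $m\Lambda\subseteq pA$, the cocycle $c_{b/m}$ takes values in $\Zp$ on $m\Lambda\times m\Lambda$, even when $p=2$. Therefore $f$ is a homomorphism.

\item[$(ii)$] The homomorphism $f$ lifts to a linear functional on $V$, which has the form $m^{-1}b(\mu,\cdot)$. Now $b(\mu,v)=b(s\mu,sv)$, so \eqref{eq:f} says that $m^{-1}b(\sigma(s)+s\mu-\mu,sv)\in\Zp$ for all $v\in m\Lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{L:split}
There is an open normal subgroup $U$ of $S$ with the following property. For all sufficiently large $m$, each $\alpha\in H^2(S/S^m,\Omega)$ is a sum $\alpha_1+\alpha_2$, where $\alpha_1$ inflates to $\overline{[b/m]}$ for some admissible $b$, and $\alpha_2$ is inflated from $S/U$.

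Consequently, if $c\,\overline{[b]}=0$ for every admissible $b$, then $S$ has property $\mathcal{E}(c)$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:Laz}, the classes $\overline{[b]}$ form a subgroup of finite index in $H^2(S,\Omega)$. Choose coset representatives, and choose $U$ so that they are all inflated from $S/U$. Let $m\geq\max(pn,|S:U|)$, so that $S^m\leq U$. After subtracting from $\alpha$ a suitable class $\alpha_2$ inflated from $S/U$, we obtain a class $\alpha_1$ that inflates to some $\overline{[b/m]}$. The form $b$ is admissible by Lemma \ref{L:descent}. Finally $m\alpha_2=0$, and $cm\alpha_1$ inflates to $c\,\overline{[b]}$.
\end{proof}

Suppose now that $P$ acts uniserially on some lattice in $V$, and let $b\neq0$ be admissible. Take $P_0$ and $V_0$ from Lemma \ref{L:blocks}. The form $b$ is nondegenerate on $V_0$, so $\dim V_0\geq2$. Let $S_0$ be the preimage of $P_0$ in $S$, and let $\pr:V\to V_0$ be the projection along the other blocks. Then $S_0$ acts on $V_0$ by the affine maps $v\mapsto \pr\sigma(s)+sv$. The translations among these maps form the group
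\[
L=\{\pr\sigma(s)\;:\; s\in S_0,\ sv=v \text{ for all } v\in V_0\}.
\]
It is compact, is invariant under $P_0$, and contains $\pr(A)$. So it is a $P_0$-lattice in $V_0$, and it does not depend on the origin.

A $P_0$-lattice $X$ in $V_0$ gives a $P$-lattice $\bigoplus_{x\in P/P_0}xX$ in $V$. By Lemma \ref{L:chain}, the $P_0$-lattices in $V_0$ are therefore totally ordered. Since $P_0$ is a $p$-group, they can be numbered as $L_j$, $j\in\mathbb{Z}$, with $L_0=L$ and $|L_j:L_{j+1}|=p$. Put
\[
I=\bigoplus_{x\in P/P_0}xL_0,\qquad J=\bigoplus_{x\in P/P_0}xL_1 .
\]

\begin{lemma}\label{L:key}
With this notation,
\begin{itemize}
\item[(i)] $J$ is properly contained in $\Lambda\cap\Lambda^\perp$;
\item[(ii)] $b(I,I)\subseteq\Zp$.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] Choose the origin so that $\sigma(S)\subseteq\Lambda^\perp$. Then $L\subseteq\pr(\Lambda^\perp)$. If $s\in S_0$ acts trivially on $V_0$, then $\pr\ell(s)=\pr\sigma(s)$, so also $L\subseteq \pr(\Lambda)$. Since $\pr(J)=L_1$, neither $\Lambda$ nor $\Lambda^\perp$ is contained in $J$. The $P$-lattices are totally ordered, so both contain $J$ properly, and $\Lambda\cap\Lambda^\perp$ is one of the two.

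\item[$(ii)$] Duality in $V_0$ reverses the chain of $P_0$-lattices. Hence there is an integer $\nu$ such that the dual of $L_j$ in $V_0$ is $L_{\nu-j}$ for every $j$. The Gram determinant of $b$ on a basis of $L_0$ has valuation $-\nu$. It is the square of a Pfaffian, so $\nu$ is even.

Suppose that $\nu>0$. Then $\nu\geq2$, and the dual $L_{\nu-1}$ of $L_1$ is contained in $L_1$. As the blocks are orthogonal, $J^\perp\subseteq J$. Put $X=\Lambda\cap\Lambda^\perp$. Then $b(X,X)\subseteq\Zp$ and $J\subseteq X$, whence
\[
X\subseteq X^\perp\subseteq J^\perp\subseteq J .
\]
This contradicts $(i)$. So $\nu\leq0$, that is, $b(L_0,L_0)\subseteq\Zp$. Orthogonality of the blocks now gives the result.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{P:uni}
Suppose that $P$ acts uniserially on some lattice in $V$. Then $S$ has property $\mathcal{E}(1)$ if $p$ is odd, and property $\mathcal{E}(2)$ if $p=2$.
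\end{prop}

\begin{proof}
Let $b\neq0$ be admissible, and keep the notation above. Let $C=\langle\zeta\rangle$ be a cyclic subgroup of least index $\varepsilon$ in the image of $P_0$ in $\mathrm{GL}(V_0)$. Then $\varepsilon=1$ if $p$ is odd, and $\varepsilon\leq2$ if $p=2$. By Lemma \ref{L:split}, it is enough to show that $\varepsilon\,\overline{[b]}=0$.

The subgroup $C$ is normal in the image of $P_0$, and it is nontrivial because $V_0$ is irreducible of dimension at least $2$. So $\zeta-1$ is invertible on $V_0$. Let $S_1$ be the preimage of $C$ in $S_0$, and let $\Gamma$ be the group of affine maps of $V_0$ induced by $S_1$. It is an extension of $L$ by $C$. We have $H^2(C,\Omega)=0$ since $C$ is cyclic. As $\zeta-1$ is injective on $L$, it is surjective on $\Hom(L,\Omega)$, and so $H^1(C,\Hom(L,\Omega))=0$. By the Lyndon--Hochschild--Serre spectral sequence, the restriction map
\[
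H^2(\Gamma,\Omega)\longrightarrow H^2(L,\Omega)=\Hom(\textstyle\bigwedge^2L,\Omega)
\]
is injective. Let $\beta\in H^2(\Gamma,\Qp)$ be the class that corresponds to the restriction of $b$ to $V_0$. By Lemma \ref{L:key}, $b(L,L)\subseteq\Zp$. Hence $\beta$ has zero image in $H^2(\Gamma,\Omega)$.

Inflate $\beta$ to $S_1$ and then corestrict it to $S$. The resulting class has zero image in $H^2(S,\Omega)$. Its restriction to the normal subgroup $A\leq S_1$ corresponds to the form
\[
(u,v)\longmapsto\sum_{x\in S/S_1}b\big(\pr(x^{-1}u),\pr(x^{-1}v)\big)=\varepsilon\, b(u,v),
\]
where we have again used the orthogonality of the blocks. So this class is $\varepsilon[b]$, and $\varepsilon\,\overline{[b]}=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
Let $p$ be a prime and $r$ a positive integer.
\begin{itemize}
\item[(i)] If $p$ is odd, then $\e(\M(G))\mid \e(G)$ for all but finitely many finite $p$-groups $G$ of coclass $r$.
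\item[(ii)] If $p=2$, then $\e(\M(G))\mid 2\e(G)$ for all but finitely many finite $2$-groups $G$ of coclass $r$.
\end{itemize}
\end{theorem}

\begin{proof}
The $p$-groups of coclass $r$ satisfy $|G:G'|\leq p^{r+1}$, and they have bounded rank by Theorem \ref{T:coclass}$(i)$. A limit $S$ of this class has coclass at most $r$. Let $N$ and $T$ be as in Theorem \ref{T:coclass}$(ii)$. Since $N$ is finite, there is an open normal subgroup $A$ of $S$ that meets $N$ trivially and maps into $T$. Then $A\cong\Zp^d$, and $A\otimes\Qp\cong T\otimes\Qp$ as $S$-modules. This module is irreducible by Lemma \ref{L:chain}. The result follows from Proposition \ref{P:uni} and Theorem \ref{T:limit}$(i)$.
\end{proof}

\section{The exterior square}

Throughout this section, $p$ is odd. Theorem \ref{T:main} gives $\e(G\wedge G)\mid(\e(G))^2$ for almost all groups of a given coclass. We improve this to $p\e(G)$ by computing powers in the extensions of Lemma \ref{L:descent}.

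\begin{prop}\label{P:wedge}
Let $S$ be an infinite pro-$p$ group of finite coclass. Then the exponent of $(S/S^m)\wedge(S/S^m)$ divides $pm$ for all sufficiently large $m$.
\end{prop}

\begin{proof}
Choose $A$ as in the proof of Theorem \ref{T:main}, and use the notation of Section 4. Let $w\in(S/S^m)\wedge(S/S^m)$. Then $w^{pm}\in\M(S/S^m)$, and we must show that every $\alpha\in H^2(S/S^m,\Omega)$ vanishes on this element. Let $U$ be as in Lemma \ref{L:split}. The classes inflated from $S/U$ vanish on $w^{pm}$ once $m\geq\e((S/U)\wedge(S/U))$. So we may assume that $\alpha$ inflates to $\overline{[b/m]}$, with $b$ admissible. Let $D$ and $f$ be as in Lemma \ref{L:descent}. It suffices to prove that $D$ contains the $pm$th power of every element of the derived subgroup of $\widetilde S=\widetilde S_{b/m}$.

If $b=0$, then the elements of this derived subgroup have the form $(s,0)$. By \eqref{eq:f}, $f$ factors through $m\Lambda/[m\Lambda,P]$, which has order $p$. So $f(s^{pm})=pf(s^m)=0$, and $(s,0)^{pm}\in D$. From now on let $b\neq0$, so that Lemma \ref{L:key} applies.

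\emph{Step 1: the origin can be chosen so that $\sigma(S)\subseteq I$.} The group $P_0$ acts on $V_0$ through a cyclic group $\langle\zeta\rangle$, and $\zeta-1$ is invertible. An element of $S_0$ that induces $\zeta$ therefore fixes a point $o\in V_0$ in the affine action, and $S_0$ preserves $o+L$. Consider the set
\[
\{v\in V:\ \pr(s*v)\in o+L\ \text{ for all } s\in S\},
\]
which is invariant under the affine action of $S$. The condition imposed by $s$ depends only on the coset $S_0s$. It prescribes the component of $v$ in the block $s^{-1}V_0$ modulo $s^{-1}L$. So the set is a coset of $I$, and we take the origin in it.

We use this origin in Lemma \ref{L:descent}. By Lemma \ref{L:key}$(ii)$, the cocycle $c_{b/m}$ takes values in $m^{-1}\Zp$. Hence the pairs $(s,y)$ with $my=0$ form a subgroup of $\widetilde S$. This subgroup supplements the centre, so it contains the derived subgroup. Fix such a pair $(s,y)$.

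\emph{Step 2: $(s,y)^{pm}=(s^{pm},0)$.} Put $t=\sigma(s)\in I$. The second coordinate of $(s,y)^{pm}$ is the image in $\Omega$ of
\[
\kappa(t)=\frac1{2m}\sum_{0\leq j<i<pm}b(s^jt,s^it)=\frac1{2m}\sum_{i=0}^{pm-1}(pm-i)\,b(t,s^it).
\]
Decompose $V$ according to the orbits of $\langle s\rangle$ on the blocks. This is an orthogonal decomposition into $s$-invariant subspaces. So it is enough to prove that $\kappa(u)\in\Zp$, where $u\in I$ is the component of $t$ in the sum $V'$ of the blocks of one orbit.

Let $k$ be the length of the orbit, and let $h$ be the order of $s$ on $V'$. The sequence $\beta_i=b(u,s^iu)$ has period $h$ and satisfies $\beta_{-i}=-\beta_i$. Its sum over a period is thus zero, and
\[
\kappa(u)=-\frac{p}{2h}\sum_{i=0}^{h-1}i\beta_i .
\]

Suppose first that $s^k$ acts nontrivially on $V'$. The stabilizer of a block acts on it irreducibly through a cyclic group. So $s^k$ acts on each block of $V'$ as a nontrivial root of unity of $p$-power order, and $p(s^k-1)^{-1}$ preserves $I\cap V'$. The same is then true of
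\[
p(s-1)^{-1}=p(s^k-1)^{-1}(1+s+\dots+s^{k-1}).
\]
On $V'$ we have $\sum_{i<h}is^i=h(s-1)^{-1}$. Therefore $\kappa(u)=-\frac12\, b\big(u,p(s-1)^{-1}u\big)\in\Zp$.

Suppose next that $s^k$ acts trivially on $V'$, so that $h=k$. Write $u=\sum_{j<k}s^ju_j$, where all the $u_j$ lie in $I$ and in one fixed block. Then $\beta_i=\sum_jb(u_{i+j},u_j)$, with indices modulo $k$. Put $u'=\sum_{j<k}ju_j\in I$. We obtain
\[
\sum_{i=0}^{k-1}i\beta_i\equiv\sum_{0\leq j,j'<k}(j'-j)\,b(u_{j'},u_j)=2\,b\Big(u',\sum_{j<k}u_j\Big)\pmod{k\Zp}.
\]
The component of $\ell(s)$ in the fixed block is $k^{-1}\sum_ju_j$. Hence $\kappa(u)\equiv-b(pu',\ell(s))$ modulo $\Zp$. By Lemma \ref{L:key}$(i)$, $pI\subseteq J\subseteq\Lambda^\perp$, and so $\kappa(u)\in\Zp$.

\emph{Step 3: $f(s^{pm})=0$.} With $\mu$ as in Lemma \ref{L:descent}$(ii)$, we have $f(s^{pm})=b(p\mu,\ell(s))+\Zp$. We show that $p\mu\in\Lambda^\perp$. Let $Y$ be the larger of the lattices $\Lambda^\perp$ and $I$. Then $x\mu-\mu\in Y$ for all $x\in P$. So $Y^+=Y+\Zp\mu$ is a $P$-lattice with $[Y^+,P]\subseteq Y$, and $|Y^+:Y|\leq p$ by Lemma \ref{L:chain}. If $Y=\Lambda^\perp$, we are done. If $Y=I$, then $\dim V_0\geq2$ gives
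\[
|Y^+:J|\leq p^{1+|P:P_0|}\leq p^{\dim V}=|Y^+:pY^+| .
\]
Since the $P$-lattices are totally ordered, $pY^+\subseteq J\subseteq\Lambda^\perp$.

Steps 2 and 3 show that $(s,y)^{pm}\in D$.
\end{proof}

The following groups show that the factor $p$ is needed.

\begin{example}\label{Ex}
Let $\xi$ be a primitive $p^2$th root of unity and $\omega=\xi^p$. Put $\mathcal{O}=\Zp[\omega]$ and $T=\Zp[\xi]=\bigoplus_{j=0}^{p-1}\mathcal{O}\xi^j$. Let $x$ be multiplication by $\xi$, and let $y$ be the $\mathcal{O}$-linear ring automorphism with $y(\xi)=\omega\xi$. Then $P=\langle x,y\rangle$ has order $p^3$ and class $2$, and $P'$ is generated by the scalar $z=\omega$. For $k\geq2$ put
\[
G_k=(T/p^kT)\rtimes P .
\]
With $\mathfrak{p}=(1-\xi)T$, we have $\gamma_2(G_k)=(\mathfrak{p}/p^kT)\langle z\rangle$, and $\gamma_i(G_k)$ is the image of $\mathfrak{p}^{i-1}$ for $i\geq3$. So $G_k$ has class $kp(p-1)$ and coclass $3$.

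If $g\in P\setminus\langle y,z\rangle$, then $g^p$ is a nontrivial power of $\omega$, and $\sum_{i<p^k}g^i=0$. If $g\in\langle y,z\rangle$, then $g$ is diagonal over $\mathcal{O}$, and $\sum_{i<p^k}g^i$ is diagonal with entries $0$ and $p^k$. Hence $\e(G_k)=p^k$.

Define an alternating form on $\mathcal{O}$ by
\[
b_0(u,v)=p^{-1}\Tr_{\Qp(\omega)/\Qp}\big((\omega-\omega^{-1})u\bar v\big),
\]
where the bar is the automorphism that inverts $\omega$. It is $\omega$-invariant. Moreover $b_0(1,\omega^i)$ equals $1$ if $i\equiv1$, equals $-1$ if $i\equiv-1$ modulo $p$, and is $0$ otherwise. In particular $b_0$ takes values in $\Zp$. Let $b$ be the orthogonal sum of $p$ copies of $b_0$ on $T$. It is $P$-invariant, as $P$ acts by monomial matrices with nonzero entries in $\langle\omega\rangle$.

Let $K$ be the set $T/p^kT\times\mathbb{Z}/p^k$ with the product
\[
(u,a)(v,a')=\big(u+v,\;a+a'+\tfrac12b(u,v)\big).
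\]
Then $H=K\rtimes P$ is a central extension of $G_k$. Put $t=1-\xi$. Since $tz\in\gamma_2(G_k)$, there is an element $h=(t,a)z$ in $H'$. We have $\sum_{i<p}\omega^it=0$ and $b(t,\omega^it)=2b_0(1,\omega^i)$. Thus $h^p$ is the central element with coordinate
\[
pa+\frac12\sum_{i=1}^{p-1}(p-i)\,b(t,\omega^it)=pa+p-2 .
\]
This is a unit, so $h$ has order $p^{k+1}$. As $H'$ is a quotient of $G_k\wedge G_k$, we conclude that $\e(G_k\wedge G_k)\geq p\e(G_k)$.
\end{example}

\begin{theorem}\label{T:wedge}
Let $p$ be an odd prime and $r$ a positive integer. Then $\e(G\wedge G)\mid p\e(G)$ for all but finitely many finite $p$-groups $G$ of coclass $r$. If $r\geq 3$, then $\e(G\wedge G)=p\e(G)$ for infinitely many of them.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{P:wedge} and Theorem \ref{T:limit}$(ii)$. For the second, take the direct product of the group $G_k$ of Example \ref{Ex} with an elementary abelian group of order $p^{r-3}$. It has coclass $r$ and exponent $p^k$, and its exterior square maps onto $G_k\wedge G_k$.
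\end{proof}

\section{Groups of bounded rank, width and obliquity}

The \emph{width} of a finite $p$-group $G$ is the maximum of $\log_p|\gamma_i(G):\gamma_{i+1}(G)|$. Let $\mu_i(G)$ be the intersection of $\gamma_i(G)$ with all the normal subgroups of $G$ that are not contained in $\gamma_i(G)$. The \emph{obliquity} of $G$ is the maximum of $\log_p|\gamma_i(G):\mu_i(G)|$; see \cite{KLP}. An infinite pro-$p$ group is \emph{just infinite} if all its nontrivial normal subgroups are open.

The lattices that arise in this section need not be totally ordered, so Lemma \ref{L:key} is not available. We use a central element of $P$ instead, at the cost of one factor $p$.

\begin{lemma}\label{L:ji}
Let $p$ be odd. Every just infinite pro-$p$ group $S$ of finite rank has property $\mathcal{E}(p)$.
\end{lemma}

\begin{proof}
If the Lie algebra of $S$ is semisimple, then $H^2(S,\Omega)$ is finite by Proposition \ref{P:Laz}, and $S$ even has property $\mathcal{E}(1)$. Otherwise the last nonzero term of the derived series of the radical is an abelian ideal invariant under $S$. It gives an infinite abelian normal subgroup of $S$, which must be open. So $S$ has an open normal subgroup $A\cong\Zp^d$. The module $V=A\otimes\Qp$ is irreducible, because a nonzero submodule meets $A$ in a nontrivial normal subgroup of $S$. We may therefore use the notation of Section 4. By Lemma \ref{L:split}, it suffices to show that $p\,\overline{[b]}=0$ for each admissible $b\neq0$.

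Let $T$ be the set of all $\sigma(s)$ such that $s$ acts trivially on $V$. This is a $P$-lattice that does not depend on the origin. It lies in $\Lambda$, since $\ell(s)=\sigma(s)$ for such $s$. Admissibility then gives $b(T,T)\subseteq\Zp$.

As $\dim V\geq2$, the group $P$ has a central element $z$ of order $p$. It has no nonzero fixed vector, so it acts on $V$ as a primitive $p$th root of unity. Let $s_0\in S$ induce $z$, and take as origin the fixed point of $s_0$. Then $\sigma(s_0)=0$, and
\[
(1-z)\sigma(s)=\sigma([s,s_0])\in T\qquad\text{for all } s\in S .
\]
So $\sigma(S)$ lies in the $P$-lattice $(1-z)^{-1}T$. For $u,v\in T$ we have
\[
p\,b\big((1-z)^{-1}u,(1-z)^{-1}v\big)=b\big(u,\;p(1-z^{-1})^{-1}(1-z)^{-1}v\big).
\]
Since $p-1\geq2$, the operator $p(1-z^{-1})^{-1}(1-z)^{-1}$ belongs to $\Zp[z]$, and the right hand side lies in $\Zp$. Hence the cocycle $pc_b$ takes values in $\Zp$.
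\end{proof}

\begin{theorem}\label{T:obl}
Let $p$ be an odd prime. Among the finite $p$-groups whose rank, width and obliquity are at most a given bound, all but finitely many satisfy $\e(\M(G))\mid p\e(G)$.
\end{theorem}

\begin{proof}
Let the integer $a$ be the bound. For a group $G$ in the class, $|G:G'|\leq p^a$ and $\gamma_{i+a}(G)\leq\mu_i(G)$ for all $i$. Let $S$ be a limit of the class, and let $N$ be a nontrivial normal subgroup of $S$. Choose $i$ with $N\not\leq\gamma_i(S)$.

Given $k>i+a$, take $G$ in the class with $G/\gamma_k(G)\cong S/\gamma_k(S)$. The preimage in $G$ of $N\gamma_k(S)/\gamma_k(S)$ is a normal subgroup not contained in $\gamma_i(G)$, so it contains $\gamma_{i+a}(G)$. Thus $\gamma_{i+a}(S)\leq N\gamma_k(S)$ for all large $k$, and $N$ is open. So $S$ is just infinite and has finite rank. Lemma \ref{L:ji} and Theorem \ref{T:limit}$(i)$ complete the proof.
\end{proof}

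Table I compares our results with the earlier bounds in terms of coclass. It lists numbers $c$ such that $\e(X)\mid c\e(G)$. The words ``almost all'' mean all but finitely many.

\begin{center}
\textbf{Table I}
\end{center}
\begin{center}
\small
\begin{tabular}{|l|l|c|c|l|}
\hline
$p$-groups $G$ & valid for & $X$ & $c$ & source\\
\hline
coclass $1$ & all & $\M(G)$ & $1$ & \cite{Mor11}\\
\hline
coclass $r$ & all & $\M(G)$ & $c(p,r)$ & \cite{FJ}\\
\hline
coclass $r$, $p$ odd & almost all & $\M(G)$ & $1$ & Theorem \ref{T:main}\\
\hline
coclass $r$, $p=2$ & almost all & $\M(G)$ & $2$ & Theorem \ref{T:main}\\
\hline
coclass $r$, $p$ odd & almost all & $G\wedge G$ & $p$ & Theorem \ref{T:wedge}\\
\hline
given rank, width, obliquity; $p$ odd & almost all & $\M(G)$ & $p$ & Theorem \ref{T:obl}\\
\hline
\end{tabular}
\end{center}

\end{document}
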